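\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage[capitalise,noabbrev]{cleveref}

\newcommand{\Aall}{A_{\mathrm{all}}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator*{\Ex}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\crefname{observation}{Observation}{Observations}

\title{A Short Proof of Instance $\widetilde{\mathrm{O}}$ptimality\\
for Collision Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
How much faster can one find a collision in a function
$f\colon[n]\to[n]$ if its graph is known up to the names of the vertices?
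Ben-Eliezer, Grossman, Rozho\v{n}, and T\v{e}tek recently showed that the
gain is at most $O(\log n)$, provided that the informed algorithm needs
at most $c\sqrt{n/\log n}$ queries. Their proof puts the informed
algorithm in a normal form and couples it with the all-scales random walk
algorithm.

We give a short, self-contained proof that needs no normal form. A simple
adversary answers the queries, and one counting inequality compares its
answers with those of a randomly relabeled copy of $f$. The argument also
removes the factor $\sqrt{\log n}$ from the hypothesis: the same
algorithm is $O(\log n)$-instance optimal on all inputs that an informed
algorithm solves with at most $\sqrt n/24$ expected queries.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Consider the task of finding a \emph{collision}, a pair $x\ne y$ with
$f(x)=f(y)$, by querying a function $f\colon[n]\to[n]$. On a random
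function this takes about $\sqrt n$ queries, the birthday bound. Other
functions are much easier, and the best way to search them depends on
their shape: some call for many short walks along $f$, and others for a
few long ones. One would like a single algorithm that does about as well
on each function as an algorithm designed for its shape.

This is a form of \emph{instance optimality} \cite{FLN03}, in the
unlabeled model of Grossman, Komargodski, and Naor \cite{GKN20}.
Ben-Eliezer, Grossman, and Naor \cite{BGN25} proved that every single
algorithm loses a factor $\Omega(\log n)$ on some input, and conjectured
that a loss of $O(\log n)$ is achievable. Ben-Eliezer, Grossman,
Rozho\v{n}, and T\v{e}tek \cite{BGRT26} confirmed this for inputs of
complexity at most $c\sqrt{n/\log n}$. We give a simpler proof of their
theorem, which works up to $c\sqrt n$.

\subsection{Unlabeled instance optimality}

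An algorithm for \emph{collision detection} must output a collision or
declare that there is none. It is \emph{Las Vegas} if its output is
always correct, on every function $[n]\to[n]$. Write $Q_A(f)$ for the
expected number of queries of $A$ on $f$. The \emph{relabelings} of $f$
are the functions $f^\pi:=\pi^{-1}\circ f\circ\pi$ with $\pi\in S_n$. Put
\[
  \OPT(f):=\inf_{A'}\max_{\pi\in S_n}Q_{A'}(f^\pi),
  \qquad
  \mathcal F_q:=\{f:\OPT(f)\le q\},
\]
where $A'$ ranges over Las Vegas algorithms. Thus the competitor $A'$ can
depend on the shape of $f$, but it pays for the worst labeling.

\begin{definition}[\cite{GKN20,BGN25,BGRT26}]
A Las Vegas algorithm $A$ is \emph{$\alpha(n)$-instance optimal with
respect to a class $\mathcal F$} if $Q_A(f)\le\alpha(n)\cdot\OPT(f)$ for
all $f\in\mathcal F$.
\end{definition}

\subsection{Our result}

Let $\Aall$ be the all-scales algorithm exactly as analyzed in
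\cite[Algorithm~1]{BGRT26}. It is recalled in \cref{def:allscales}.

\begin{theorem}
\label{thm:main}
Let $n\ge2$. Every $f\colon[n]\to[n]$ with $\OPT(f)\le\sqrt n/24$
satisfies
\[
  Q_{\Aall}(f)\le 96\,(\lceil\log n\rceil+1)\cdot\OPT(f).
\]
In particular, $\Aall$ is $O(\log n)$-instance optimal with respect to
$\mathcal F_{\sqrt n/24}$.
\end{theorem}

Since $\mathcal F_{c\sqrt{n/\log n}}\subseteq\mathcal F_{\sqrt n/24}$ for
$c=1/24$, this contains the main theorem of \cite{BGRT26}. The factor
$\log n$ is necessary, because the hard inputs of \cite{BGN25} lie in
these classes; see \cite[Section~1.2]{BGRT26}.

\subsection{Technical overview}

We show that if $\Aall$ is not very likely to find a collision in $2t$
rounds, then no competitor is very likely to finish in $t$ queries.

\paragraph{The adversary.}
We let the competitor play against an adversary that never reveals a
collision. The adversary privately keeps $t$ walks in $f$, started at
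random roots. When the competitor extends one of its paths, the adversary
extends its own earliest walk of the same length. If that walk returns to
its root, the adversary closes the competitor's path into a cycle.
Otherwise it answers with a random new label. The game is \emph{faithful}
if the private walks really have the shape shown to the competitor.

\paragraph{The game is usually faithful.}
Faithfulness is lost only when the walks contain a collision, or when one
walk steps onto the root of another walk that has not closed. In the
first case $\Aall$ finds a collision too, because it traverses all the
private walks within $2t$ rounds. For the second case, observe that until
a walk closes, its root has no influence on the game. The other walks
visit at most $t$ vertices besides their roots, so they hit this root
with probability about $t/n$ at most.

\paragraph{Counting transcripts.}
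The probability of a transcript on a random relabeling of $f$ is
proportional to the number of its embeddings in $f$. A faithful game
supplies such an embedding. It follows that no transcript is more likely
in a faithful game than on a random relabeling.

\subsection{Related work}

\paragraph{Instance optimality of collision detection.}
The all-scales algorithm comes from \cite{BGN25}, where an analogous
upper bound is proved for claw detection in graphs. The closest work is
\cite{BGRT26}, and we take several ideas from it. The adversary's choice
of walk is their oldest-first principle. \Cref{lem:domination} is a
version of their domination lemma, with the same factor-two comparison.
Exposing one root last is the idea of their Section~5, and the sum over
epochs is also theirs.

The proofs differ in two places. First, \cite{BGRT26} transforms the
competitor, using a relabeling lemma, a uniform-embedding lemma, and a
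virtual execution, and then tracks a coupling through an exploration
lemma. Here the competitor is an arbitrary decision tree, and the
symmetry behind those steps is used only through the count in
\cref{lem:counting}. Second, \cite{BGRT26} uses types, boxes, and
surrogate boxes to protect all $O(t\log t)$ vertices that a competitor
might visit. We replay the game with one walk prevented from closing, and
need to consider only the at most $t$ vertices reached in the replay.
This makes those constructions unnecessary and improves the threshold.

\paragraph{Transcript counting and restarts.}
Comparing a real and an idealized oracle one good transcript at a time is
Patarin's H-coefficient technique \cite{Patarin08}; see also \cite{CS14}.
\Cref{lem:counting} is an argument of this kind. The passage to
deterministic competitors is the easy direction of Yao's principle
\cite{Yao77}. Dividing time equally among all power-of-two cutoffs goes
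back to the restart strategy of Luby, Sinclair, and Zuckerman
\cite{LSZ93}. Our proof does not rely on any cited result.

\subsection{Organization}

\Cref{sec:prelim} records two standard observations and the algorithm.
\Cref{sec:proof} proves \cref{thm:main}, and \cref{sec:questions} lists
what remains open.

\section{Preliminaries}
\label{sec:prelim}

Logarithms are binary and $n\ge2$. We view $f$ as a directed graph with
edges $u\to f(u)$. A set of edges \emph{contains a collision} if two of
them have the same head. The \emph{period} $\gamma(u)$ of a vertex $u$ is
the least $\ell\ge1$ with $f^{(\ell)}(u)=u$, where $f^{(\ell)}$ is the
$\ell$-th iterate. If there is no such $\ell$, then $\gamma(u):=\infty$.

A \emph{transcript} is a sequence of query--answer pairs $(x,y)$. We also
view it as a graph with edges $x\to y$, and call its vertices
\emph{labels}. A \emph{decision tree} means a deterministic algorithm
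that is correct on every input and never repeats a query.

\begin{observation}
\label{obs:yao}
For every $f$ and every Las Vegas algorithm $A'$, some decision tree $A$
satisfies $\Ex_\pi Q_A(f^\pi)\le\max_\pi Q_{A'}(f^\pi)$, where the
expectation is over a uniform $\pi\in S_n$.
\end{observation}

\begin{proof}
There are finitely many inputs, so almost every setting of the coins of
$A'$ is correct on all of them. Choose such a setting whose mean cost
over $\pi$ is at most the average, and omit repeated queries.
\end{proof}

\begin{observation}
\label{obs:continue}
A decision tree cannot halt on a collision-free transcript with fewer
than $n$ queries. In particular, $\OPT(f)\ge1$ for every $f$.
\end{observation}

\begin{proof}
Such a transcript extends to a permutation. Since some point is
unqueried, it also extends to a function with a collision. No output is
correct for both. The last claim follows by \cref{obs:yao}.
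\end{proof}

\subsection{The all-scales algorithm}

\begin{definition}[All-scales algorithm \cite{BGN25,BGRT26}]
\label{def:allscales}
The algorithm $\Aall$ has walkers $W_0,\dots,W_{\lceil\log n\rceil}$ and
runs in epochs of $2,4,8,\dots$ rounds. Each epoch draws an independent
uniform ordering $R=(r_1,\dots,r_n)$ of $[n]$ and restarts all walkers.
Walker $W_m$ processes $r_1,r_2,\dots$ in turn, traversing one edge per
round until the list is exhausted. From $r_j$ it follows $f$ until it has
made $2^m$ steps or has revisited a vertex of this walk, and then it
moves on to $r_{j+1}$.

All traversed edges are stored across epochs. A stored edge takes a round
to traverse but costs no query. After each round, the algorithm outputs a
collision if the stored edges contain one. Failing that, it outputs ``no
collision'' if all $n$ edges are stored.
\end{definition}

The algorithm is Las Vegas: its outputs are certified, and $W_0$ sees
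every edge in an epoch of at least $n$ rounds. A round costs at most
$\lceil\log n\rceil+1$ queries, and the walkers' movements in an epoch
depend only on $f$ and $R$. Let $p_f(s)$ be the probability, over $R$,
that the edges traversed in the first $s$ rounds contain a collision,
when the walkers are left to run without stopping.

\section{The adversary argument}
\label{sec:proof}

The main theorem follows from a lower bound that holds for every input.

\begin{proposition}
\label{prop:main}
For every $f$, every decision tree $A$, and every integer
$1\le t\le n/2$,
\[
  \Pr_\pi\bigl[A\text{ makes more than $t$ queries on }f^\pi\bigr]
  \;\ge\;1-p_f(2t)-\frac{t^2}{n-t+1}.
\]
\end{proposition}

We fix $f$, $A$, and $t$ until the proposition is proved.

\subsection{The game}

The adversary is given numbers
$\gamma_1,\dots,\gamma_t\in\{1,2,\dots\}\cup\{\infty\}$ and keeps counters
$d_1,\dots,d_t$, initially zero. Index $j$ is \emph{open} if
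$d_j<\gamma_j$ and \emph{closed} if $d_j=\gamma_j$. The adversary answers
$t$ queries of $A$ while maintaining the following invariant.
\begin{quote}
$(*)$ The components of the transcript can be matched one-to-one with the
indices $j$ having $d_j>0$. The partner of $j$ has $d_j$ edges, and it is
a directed path if $j$ is open and a directed cycle if $j$ is closed.
\end{quote}
Since $A$ repeats no query, its next query is the last label of a path
$P$, where an unseen label counts as a path with no edges. Let $\ell-1$
be the number of edges of $P$. One \emph{step} of the game is as follows.
\begin{enumerate}
\item Take the least open index $j$ with $d_j=\ell-1$, and raise $d_j$ to
$\ell$.
\item If $j$ is now closed, answer with the first label of $P$. Otherwise
answer with a uniformly random label that has not yet appeared as a query
or an answer.
\end{enumerate}
The index $j$ exists by $(*)$ if $\ell>1$. It exists for $\ell=1$ because
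fewer than $t$ counters are nonzero. Paths of equal length can exchange
partners, so we may take $P$ to be the partner of $j$, and the step
preserves $(*)$. New labels are available because $2t\le n$. By $(*)$ and
\cref{obs:continue}, $A$ never halts during the game, even after the
$t$-th answer.

Now draw a uniform ordering $R=(r_1,\dots,r_n)$, independently of the
adversary's coins, and play with $\gamma_j:=\gamma(r_j)$. For $j\le t$,
\emph{walk $j$} is
\[
  r_j\to f(r_j)\to\dots\to f^{(d_j)}(r_j).
\]
Raising $d_j$ \emph{traverses} one more edge of this walk. A closed walk
is a simple cycle. Call a position of the game \emph{faithful} if the $t$
walks are vertex-disjoint and every open walk is a simple path. The
initial position is faithful. Let $G$ be the event that the final
position is faithful.

\subsection{The domination lemma}

\begin{lemma}[Domination]
\label{lem:domination}
Every edge traversed in the game is traversed within $2t$ rounds by the
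walkers run on the same ordering $R$.
\end{lemma}

\begin{proof}
We claim that just after $d_j$ is raised to $\ell$,
\begin{equation}
\label{eq:earlier}
  d_i\ge\min(\ell,\gamma_i)\qquad\text{for all }i\le j.
\end{equation}
This is clear for $i=j$. For $i<j$, induction on $\ell$ gives
$d_i\ge\min(\ell-1,\gamma_i)$, since counters never decrease. The choice
of $j$ rules out $d_i=\ell-1<\gamma_i$, and \eqref{eq:earlier} follows.

Choose $m$ with $\ell\le2^m<2\ell$. The walker $W_m$ exists because
$\ell\le t\le n$. It spends at most $\min(2^m,\gamma_i)$ rounds on $r_i$,
so it is done with $r_j$ after at most
\[
  \sum_{i\le j}\min(2^m,\gamma_i)
  \le2\sum_{i\le j}\min(\ell,\gamma_i)
  \le2\sum_{i\le j}d_i\le2t
\]
rounds. By then it has either made $2^m\ge\ell$ steps from $r_j$, or
revisited a vertex and hence traversed every edge reachable from $r_j$.
In both cases it has traversed the $\ell$-th edge of walk $j$.
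\end{proof}

\subsection{The faithfulness lemma}

\begin{lemma}[Faithfulness]
\label{lem:faithful}
$\Pr[\neg G]\le p_f(2t)+t^2/(n-t+1)$.
\end{lemma}

\begin{proof}
Suppose $G$ fails, and consider the first step that leads to an
unfaithful position. It extends some walk $j$ along an edge $x\to y$.
The previous position was faithful, so no earlier traversed edge leaves
$x$. The vertex $y$ already lies on a walk, and $y\ne r_j$, as otherwise
the new position would be faithful too. There are two cases.

If an earlier traversed edge enters $y$, then the traversed edges contain
a collision. By \cref{lem:domination}, this has probability at most
$p_f(2t)$.

Otherwise $y$ is the first vertex of an open walk $i\ne j$. So it
suffices to show, for each fixed $i\le t$, that the event
\[
  M_i:=\{\text{some walk other than $i$ steps onto $r_i$ while $i$ is open}\}
\]
has probability at most $t/(n-t+1)$. Condition on the adversary's coins
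and on all of $r_1,\dots,r_t$ except $r_i$. Replay the game with
$\gamma_i$ replaced by $\infty$, and let $S$ be the set of vertices onto
which the walks other than $i$ step in the replay. Then $|S|\le t$, and
$S$ does not depend on $r_i$. The true game and the replay are identical
until $i$ closes, so $M_i$ implies $r_i\in S$. Since $r_i$ is uniform on
$n-t+1$ vertices, the bound follows.
\end{proof}

\subsection{The counting lemma}

\begin{lemma}[Counting]
\label{lem:counting}
For every transcript $\tau$ that the game can produce,
\[
  \Pr[G\text{ holds and the game produces }\tau]
  \le
  \Pr_\pi[\text{the run of $A$ on $f^\pi$ begins with }\tau].
\]
\end{lemma}

\begin{proof}
Let $\tau$ have $v$ labels and $k$ components. An \emph{embedding} is an
injection $\varphi$ from these labels to $[n]$ with
$f(\varphi(x))=\varphi(y)$ for each edge $x\to y$ of $\tau$. Let $N$ be
the number of embeddings. As $A$ is deterministic, its run on $f^\pi$
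begins with $\tau$ exactly when $\pi$ restricts to an embedding. The
right-hand side therefore equals
\begin{equation}
\label{eq:real}
  N\prod_{i=1}^{v}\frac1{n-i+1}.
\end{equation}

For the left-hand side, note that $\tau$ alone determines the counters
and the set of closed indices after every step. Indeed, the query gives
$\ell$, the adversary's rule then gives $j$, and the answer shows whether
$j$ closed. At the end the nonzero counters are $d_1,\dots,d_k$. Fix a
matching as in $(*)$, and let $x_j$ be the first label of the partner of
$j$ (any fixed label, if it is a cycle). If $G$ holds and the game
produces $\tau$, then laying each component along its walk is an
embedding that sends $x_j$ to $r_j$ for all $j\le k$. Hence
$(r_1,\dots,r_k)$ belongs to a fixed set of at most $N$ tuples.

List the labels of $\tau$ in order of first appearance. Exactly $k$ of
them first appear as queries, say at positions $i_1<\dots<i_k$ of the
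list. The label at any other position $i$ is a random answer, which the
adversary must draw from $n-i+1$ unused labels. The left-hand side is
thus at most
\[
  N\prod_{j=1}^{k}\frac1{n-j+1}
  \prod_{i\in[v]\setminus\{i_1,\dots,i_k\}}\frac1{n-i+1}.
\]
Since $j\le i_j$, this is at most \eqref{eq:real}.
\end{proof}

\subsection{From the game to instance optimality}

\begin{proof}[Proof of \cref{prop:main}]
After any transcript of the game, $A$ makes a further query. Summing
\cref{lem:counting} over these transcripts shows that $A$ makes more than
$t$ queries on $f^\pi$ with probability at least $\Pr[G]$. Now apply
\cref{lem:faithful}.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
Set $t:=\lfloor8\,\OPT(f)\rfloor$, so that $1\le t\le\sqrt n/3$ and
$\OPT(f)<(t+1)/8$. By \cref{obs:yao}, some decision tree $A$ has
$\Ex_\pi Q_A(f^\pi)<(t+1)/8$. By Markov's inequality, it makes more than
$t$ queries with probability at most $1/8$. Also $8t^2+t\le9t^2\le n$, so
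$t^2/(n-t+1)\le1/8$. \Cref{prop:main} now gives $p_f(2t)\ge3/4$.

Let $T$ be the power of two with $2t\le T<4t$. The epochs shorter than
$T$ have fewer than $T$ rounds in total. Every later epoch uses a fresh
ordering, so if it is reached, it ends the run with probability at least
$3/4$. The epoch of length $2^iT$ is therefore reached with probability
at most $4^{-i}$, and the expected number of rounds is at most
\[
  T+\sum_{i\ge0}4^{-i}\,2^iT=3T<12t\le96\,\OPT(f).
\]
Multiplying by $\lceil\log n\rceil+1$ queries per round gives the theorem.
\end{proof}

\section{Open Problems}
\label{sec:questions}

\paragraph{Above the birthday threshold.}
The conjecture of \cite{BGN25} concerns all inputs, and we do not settle
it. Our restriction comes from the term $t^2/(n-t+1)$, which accounts for
walks that merge. For $t\gg\sqrt n$ merges are typical, so an adversary
in that range would have to show them to the competitor.

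\paragraph{Independent walkers and single scales.}
Like the proof in \cite{BGRT26}, ours uses the fact that all walkers share
one ordering, and the two edges of a collision may be found by different
walkers. It leaves open the two related questions raised there: whether
independent walkers do as well, and whether each input has one scale that
is optimal up to a constant factor.

\section*{AI Disclosure}
The argument and the text of this note were produced by Claude, an AI
system, working from \cite{BGRT26}.

\end{document}
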